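\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{cite, hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\def\B{{\rm B}}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}

\begin{document}

\title{\textbf{Strong solutions to McKean-Vlasov SDEs in arbitrary moments: an elementary construction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kalinin, Meyer-Brandis and Proske on unique strong solutions to McKean-Vlasov equations with a one-sided Lipschitz drift, including its explicit error and growth estimates. The law and the diffusion term are frozen together, so that each step of the iteration is an ordinary differential equation. Weak solutions, the Yamada-Watanabe theorem and existence results for SDEs are not used, and the growth hypothesis in the existence statement turns out to be superfluous.
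\end{abstract}

%-------------------------------------------------------------------
\section{Introduction}\label{se:1}

Stochastic differential equations (SDEs) whose coefficients depend on the law of the solution go back to McKean~\cite{McK66} and describe the limits of weakly interacting particle systems, see~\cite{Szn91}. Confining forces such as $-x|x|^{2}$ are neither Lipschitz continuous nor of affine growth, and this makes one-sided conditions on the drift natural.

Fix $d,m\in\N$ and $t_{0}\geq 0$. Let $W$ be a $d$-dimensional Brownian motion on a stochastic basis $(\Omega,\mathscr{F},(\mathscr{F}_{t})_{t\geq 0},P)$ with the usual conditions, and write $P_{Y}$ for the law of a random vector $Y$. We study the $\R^{m}$-valued equation
\begin{equation}\label{eq:MV}
dX_{t} = b(t,X_{t},P_{X_{t}})\,dt + \sigma(t,X_{t},P_{X_{t}})\,dW_{t}\quad\text{for $t\geq t_{0}$}.
\end{equation}
For a one-sided Lipschitz drift and a Lipschitz diffusion, Kalinin, Meyer-Brandis and Proske~\cite[Theorem~3.23]{KalMeyPro22} obtain a unique strong solution with locally bounded $p$-th moments, where $p\geq 2$. They also give explicit error and growth bounds for the Picard iteration of the laws. Our aim is a simpler proof of this theorem. The stability results for random coefficients in~\cite{KalMeyPro22} are not our subject.

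The proofs of such results that we know of have two layers. One first solves the SDE
\begin{equation}\label{eq:frozen}
dX_{t} = b(t,X_{t},\mu(t))\,dt + \sigma(t,X_{t},\mu(t))\,dW_{t}\quad\text{for $t\geq t_{0}$}
\end{equation}
for a given flow of measures $\mu$, and then looks for a fixed point in $\mu$. Most of the work lies in the first layer. In~\cite{KalMeyPro22} it consists of weak existence up to explosion, a non-explosion estimate based on Bihari's inequality and the Yamada-Watanabe theorem, where the first and the last are quoted from~\cite{IkeWat89}. Wang~\cite{Wan18}, whose hypotheses are closest to those of~\cite{KalMeyPro22}, also passes through weak solutions, as does the recent work~\cite{LiuLiu26} under Lyapunov conditions. In~\cite{ReiSalTug19} the drift is locally Lipschitz continuous and the solvability of~\eqref{eq:frozen} is taken from the literature. One could instead quote Krylov's theorem on monotone SDEs~\cite{Kry90}, which is proved by a localised stochastic Euler scheme, see~\cite[Theorem~3.1.1]{PreRoe07}. The second layer would still be needed.

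We use a single layer. Given a process $U$, we define $X$ by
\begin{equation}\label{eq:step}
X_{t} = \xi + \int_{t_{0}}^{t}b(s,X_{s},P_{U_{s}})\,ds + \int_{t_{0}}^{t}\sigma(s,U_{s},P_{U_{s}})\,dW_{s}
\end{equation}
and iterate the map $U\mapsto X$. This has the following effects:
\begin{enumerate}[(1)]
\item The unknown does not enter the stochastic integral, so~\eqref{eq:step} is an \emph{ordinary differential equation} for each path. The growth of $b$ is handled on a ball that may depend on the whole path. No compactness argument and no moment of $b(\cdot,X,P_{U})$ is needed.
\item The iteration solves~\eqref{eq:MV} directly, and the solvability of~\eqref{eq:frozen} becomes a \emph{special case}. No limit has to be constructed in a space of measure-valued maps.
\item \emph{One inequality}, read off from It\^o's formula, gives the convergence of the iteration, uniqueness and both explicit estimates. It holds at stopping times, so the Burkholder-Davis-Gundy inequality is not required.
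\end{enumerate}

The individual tools are classical, and our contribution is their arrangement. Solving a monotone equation path by path and iterating in the diffusion term is a known method for SDEs without law dependence, see C\'epa~\cite{Cep98} and Pardoux and R\u{a}\c{s}canu~\cite[Chapter~3]{ParRas14}. For McKean-Vlasov equations with additive noise, pathwise arguments appear in~\cite{GalHarMay21}. Lemma~\ref{le:ODE} combines Tonelli's delayed approximations with a deterministic form of the Cauchy estimate behind Krylov's theorem. Suprema over stopping times serve as norms in~\cite{BriDelHuParSto03}, for example. The use of Young's inequality to find the constants, the two stages of the uniqueness argument and the telescoping sum for the error follow~\cite{KalMeyPro22}. All of these steps are proved below.

Section~\ref{se:2} fixes the setting and Section~\ref{se:3} states the theorem. Section~\ref{se:4} contains the moment inequality and the pathwise equation, from which the theorem is deduced in Section~\ref{se:5}.

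%-------------------------------------------------------------------
\section{Preliminaries}\label{se:2}

Throughout, $p\in [2,\infty)$, $c_{p}:=(p-1)/2$ and $0^{0}:=1$. The Euclidean and the Hilbert-Schmidt norm are written $|\cdot|$, a prime denotes transposition, and $\delta_{x}$ is the Dirac measure at $x$. Functions of time are defined on $[t_{0},\infty)$ unless we say otherwise. The setting is that of~\cite{KalMeyPro22}.

\subsection{Spaces of probability measures}

Let $\vartheta_{p}$ be the $p$-th Wasserstein distance, with the value $\infty$ allowed, and $\mathscr{P}_{p}$ the space of Borel probability measures on $\R^{m}$ with finite $p$-th moment, metrised by $\vartheta_{p}$. The measure variable ranges over a set $\mathscr{P}\supset\mathscr{P}_{p}$ of Borel probability measures on $\R^{m}$ with a separable metrisable topology. We assume that $\mathscr{P}$ is \emph{admissible}. All we need from this notion is that the law map $P_{X}\colon t\mapsto P_{X_{t}}$ of a continuous process $X$ with laws in $\mathscr{P}$ is Borel measurable. The separable space $\mathscr{P}_{p}$ has this property, since $P_{X}$ is weakly continuous and closed $\vartheta_{p}$-balls are weakly closed.

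Regularity in the measure variable is expressed by a Borel function $\vartheta\colon\mathscr{P}\times\mathscr{P}\to\R_{+}$, not necessarily a metric, such that
\begin{equation}\label{eq:domination}
\vartheta\leq c\,\vartheta_{p}\quad\text{for a constant $c>0$}.
\end{equation}
In particular, $\vartheta(\mu,\mu)=0$. In~\cite{KalMeyPro22} the constant is called $c_{p,\mathscr{P}}$ and the assumption reads $\vartheta(P_{Y},P_{\tilde{Y}})\leq cE[|Y-\tilde{Y}|^{p}]^{1/p}$ for random vectors with laws in $\mathscr{P}$. The two forms are equivalent, because every coupling is the law of a Borel function of $W_{1}$.

By $B_{b,loc}(\mathscr{P})$ we mean the set of Borel maps $\mu\colon[t_{0},\infty)\to\mathscr{P}$ for which $\vartheta(\mu,\delta_{0})$ is locally bounded. The space $B_{b,loc}(\mathscr{P}_{p})$ is defined likewise with $\vartheta_{p}$ and carries the topology of locally uniform convergence. The law map of a continuous process with locally bounded $p$-th moments belongs to both.

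\subsection{Notions of solutions and a family of seminorms}

Let $b$ and $\sigma$ be Borel maps on $[t_{0},\infty)\times\R^{m}\times\mathscr{P}$ with values in $\R^{m}$ and $\R^{m\times d}$, and let $\xi$ be an $\mathscr{F}_{t_{0}}$-measurable random vector in $\R^{m}$. An \emph{It\^o process} with drift $\B$ and diffusion $\Sigma$ is a continuous adapted process $Y$ with $dY=\B\,dt+\Sigma\,dW$, where $\B$ and $\Sigma$ are progressively measurable and $|\B|+|\Sigma|^{2}$ has locally integrable paths. A \emph{solution} to~\eqref{eq:MV} is an It\^o process $X$ with laws in $\mathscr{P}$, drift $b(\cdot,X,P_{X})$ and diffusion $\sigma(\cdot,X,P_{X})$.

A solution starting at $\xi$ is \emph{strong} if it is adapted to $(\mathscr{E}_{t})_{t\geq t_{0}}$, the usual augmentation of the filtration generated by $\xi$ and $(W_{t}-W_{t_{0}})_{t\geq t_{0}}$. \emph{Pathwise uniqueness relative to} a functional $\Theta$ on $[t_{0},\infty)\times\mathscr{P}^{2}$ means that, on any stochastic basis, two solutions $X$ and $\tilde{X}$ are indistinguishable whenever $X_{t_{0}}=\tilde{X}_{t_{0}}$ a.s.\ and $\Theta(\cdot,P_{X},P_{\tilde{X}})$ is locally integrable.

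For a continuous adapted process $Y$ we put
\begin{equation*}
\|Y\|_{t}:=\sup_{\tau}E\big[|Y_{\tau}|^{p}\big]^{\frac{1}{p}}\in[0,\infty],
\end{equation*}
where $\tau$ runs through the stopping times with values in $[t_{0},t]$. This quantity increases with $t$ and satisfies the triangle inequality. Stopping as soon as $|Y|\geq\lambda$, and at $t$ at the latest, gives
\begin{equation}\label{eq:maximal}
P\Big(\sup_{s\in[t_{0},t]}|Y_{s}|\geq\lambda\Big)\leq\lambda^{-p}\|Y\|_{t}^{p}\quad\text{for $\lambda>0$}.
\end{equation}

%-------------------------------------------------------------------
\section{Main result}\label{se:3}

The following conditions are required for all times $s$ outside a Lebesgue null set.
\begin{enumerate}[label=(H.\arabic*), ref=H.\arabic*, leftmargin=*]
\item\label{con:1} The map $b(s,\cdot,\mu)$ is continuous for every $\mu\in\mathscr{P}$. For each $n\in\N$, both $b$ and $\sigma$ are bounded on the set of all $(s,x,\mu)$ with $s\leq t_{0}+n$, $|x|\leq n$ and $\vartheta(\mu,\delta_{0})\leq n$.
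\item\label{con:2} There are Borel functions $\eta_{1}$ and $\eta_{2},\hat{\eta}_{1},\hat{\eta}_{2}\geq 0$, with $\eta_{1},\eta_{2},\hat{\eta}_{1}^{2},\hat{\eta}_{2}^{2}$ locally integrable, such that all $x,\tilde{x}\in\R^{m}$ and $\mu,\tilde{\mu}\in\mathscr{P}$ satisfy
\begin{align*}
(x-\tilde{x})'\big(b(s,x,\mu)-b(s,\tilde{x},\tilde{\mu})\big)&\leq|x-\tilde{x}|\big(\eta_{1}(s)|x-\tilde{x}|+\eta_{2}(s)\vartheta(\mu,\tilde{\mu})\big),\\
|\sigma(s,x,\mu)-\sigma(s,\tilde{x},\tilde{\mu})|&\leq\hat{\eta}_{1}(s)|x-\tilde{x}|+\hat{\eta}_{2}(s)\vartheta(\mu,\tilde{\mu}).
\end{align*}
\end{enumerate}
The quadruple $(\eta_{1},\eta_{2},\hat{\eta}_{1},\hat{\eta}_{2})$ determines the coefficients of the error estimate:
\begin{equation}\label{eq:coefficients}
\begin{split}
\gamma_{p}&:=p\eta_{1}+(p-1)\eta_{2}+c_{p}\big(p\hat{\eta}_{1}^{2}+2(p-1)\hat{\eta}_{1}\hat{\eta}_{2}+(p-2)\hat{\eta}_{2}^{2}\big),\\
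\delta&:=\eta_{2}+2c_{p}\big(\hat{\eta}_{1}\hat{\eta}_{2}+\hat{\eta}_{2}^{2}\big),\qquad
\kappa_{T}(s):=e^{\int_{s}^{T}\gamma_{p}^{+}(u)\,du}\delta(s)\quad\text{for $s\in[t_{0},T]$}.
\end{split}
\end{equation}
The third condition is needed only for the growth estimate.
\begin{enumerate}[label=(H.\arabic*), ref=H.\arabic*, leftmargin=*, start=3]
\item\label{con:3} There are $l\in\N$ and, for $k\in\{1,\dots,l\}$, numbers $\alpha_{k},\beta_{k}\geq 0$ with $\alpha_{k}+\beta_{k}\leq 1$ and Borel functions $\upsilon_{k}$ and $\hat{\upsilon}_{k}\geq 0$, with $\upsilon_{k},\hat{\upsilon}_{k}^{2}$ locally integrable, such that for all $x$ and $\mu$,
\begin{equation*}
x'b(s,x,\mu)\leq\sum_{k=1}^{l}\upsilon_{k}(s)|x|^{1+\alpha_{k}}\vartheta(\mu,\delta_{0})^{\beta_{k}},\quad
|\sigma(s,x,\mu)|\leq\sum_{k=1}^{l}\hat{\upsilon}_{k}(s)|x|^{\alpha_{k}}\vartheta(\mu,\delta_{0})^{\beta_{k}}.
\end{equation*}
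\end{enumerate}
The functions $\eta_{1}$ and $\upsilon_{k}$ may take negative values. Under~\eqref{con:3}, set $w_{k}:=\upsilon_{k}$ if $\alpha_{k}=1$ and $w_{k}:=c^{\beta_{k}}\upsilon_{k}^{+}$ otherwise. With $\hat{w}_{k}:=c^{\beta_{k}}\hat{\upsilon}_{k}$, let
\begin{align*}
f&:=\sum_{k=1}^{l}(p-1+\alpha_{k}+\beta_{k})w_{k}+c_{p}\sum_{j,k=1}^{l}(p-2+\alpha_{j}+\alpha_{k}+\beta_{j}+\beta_{k})\hat{w}_{j}\hat{w}_{k},\\
g&:=\sum_{k=1}^{l}(1-\alpha_{k}-\beta_{k})w_{k}+c_{p}\sum_{j,k=1}^{l}(2-\alpha_{j}-\alpha_{k}-\beta_{j}-\beta_{k})\hat{w}_{j}\hat{w}_{k}.
\end{align*}
These are the functions $f_{p,\mathscr{P}}$ and $g_{p,\mathscr{P}}$ of~\cite[Section~3.4]{KalMeyPro22}, and $g\geq 0$.

\begin{Theorem}\label{th:main}
Suppose that~\eqref{con:1} and~\eqref{con:2} hold, $E[|\xi|^{p}]<\infty$ and $\mu_{0}\in B_{b,loc}(\mathscr{P})$.
\begin{enumerate}[(i)]
\item Pathwise uniqueness holds for~\eqref{eq:MV} relative to
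\begin{equation*}
\Theta(\cdot,\mu,\tilde{\mu}):=\eta_{2}\vartheta(\mu,\tilde{\mu})+\hat{\eta}_{2}^{2}\vartheta(\mu,\tilde{\mu})^{2}.
\end{equation*}
Up to indistinguishability, exactly one solution $X^{\xi}$ starts at $\xi$ and has locally bounded $p$-th moments. This solution is strong.
\item For each $\mu\in B_{b,loc}(\mathscr{P})$, equation~\eqref{eq:frozen} has a unique solution $X^{\xi,\mu}$ starting at $\xi$. It is strong and has locally bounded $p$-th moments. The iterates $\mu_{n}:=P_{X^{\xi,\mu_{n-1}}}$ converge to $P_{X^{\xi}}$ in $B_{b,loc}(\mathscr{P}_{p})$, and for all $n\in\N$ and $T\geq t_{0}$,
\begin{equation}\label{eq:error}
\sup_{t\in[t_{0},T]}\vartheta_{p}\big(\mu_{n}(t),P_{X_{t}^{\xi}}\big)\leq\Delta(T)\sum_{i=n}^{\infty}\bigg(\frac{c^{pi}}{i!}\bigg)^{\frac{1}{p}}\bigg(\int_{t_{0}}^{T}\kappa_{T}(s)\,ds\bigg)^{\frac{i}{p}},
\end{equation}
where $\Delta(T):=c^{-1}\sup_{t\in[t_{0},T]}\vartheta(\mu_{1}(t),\mu_{0}(t))$.
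\item Assume also~\eqref{con:3}, and let $M_{p}$ consist of all $\mu\in B_{b,loc}(\mathscr{P}_{p})$ with
\begin{equation}\label{eq:growth}
\vartheta_{p}(\mu(t),\delta_{0})^{p}\leq r(t):=e^{\int_{t_{0}}^{t}f(u)\,du}E\big[|\xi|^{p}\big]+\int_{t_{0}}^{t}e^{\int_{s}^{t}f(u)\,du}g(s)\,ds
\end{equation}
for all $t\geq t_{0}$. Then $M_{p}$ is closed and convex, and $\mu_{0}\in M_{p}$ implies $\mu_{n}\in M_{p}$ for every $n\in\N$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Conditions~\eqref{con:1}, \eqref{con:2} and~\eqref{con:3} correspond to (D.2), (D.4) and (D.5) in~\cite{KalMeyPro22}. Our statement differs from Theorem~3.23 in the May 2022 version of that paper in two respects. First, (i) and (ii) are stated there under an additional growth hypothesis, namely (D.5), or (D.1) if $p=2$. Second, the error estimate is printed there with $c^{i}$ in place of $c^{pi}$. For $c\leq 1$, which covers the main case $\vartheta=\vartheta_{p}$, the bound~\eqref{eq:error} implies the printed one. For $c>1$ the exponent has to be corrected, as the next example shows.
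\end{Remark}

\begin{Example}
Take $m=d=1$, $t_{0}=0$, $p=2$, $\mathscr{P}=\mathscr{P}_{2}$, $\vartheta=4\vartheta_{2}$ and $c=4$. Let $b=0$, $\sigma(s,x,\mu)=\vartheta_{2}(\mu,\delta_{0})$, $\xi=1$ and $\mu_{0}=\delta_{0}$. All three conditions hold, with $(\eta_{1},\eta_{2},\hat{\eta}_{1},\hat{\eta}_{2})=(0,0,0,1/4)$, so that $\kappa_{T}=1/16$. We have $\mu_{1}=\delta_{1}$, $\Delta=1$ and $X_{t}^{\xi}=1+\int_{0}^{t}e^{s/2}\,dW_{s}$. For $n=T=1$ the left side of~\eqref{eq:error} equals $\sqrt{e-1}>1$. With $c^{i}$ in place of $c^{pi}$, the right side would be $\sum_{i\geq 1}2^{-i}(i!)^{-1/2}<1$.
\end{Example}

%-------------------------------------------------------------------
\section{Moment estimates and a pathwise equation}\label{se:4}

\subsection{Moment bounds at stopping times}\label{se:4.1}

We use two elementary facts. The weighted inequality of arithmetic and geometric means gives
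\begin{equation}\label{eq:Young}
p\,y^{q_{1}}v^{q_{2}}\leq q_{1}y^{p}+q_{2}v^{p}+(p-q_{1}-q_{2})\quad\text{for $y,v,q_{1},q_{2}\geq 0$ with $q_{1}+q_{2}\leq p$}.
\end{equation}
Next, let $\kappa,u_{0},u_{1},\dots$ be non-negative measurable functions on $[t_{0},T]$, with $\kappa$ integrable and $u_{0}$ bounded. By induction,
\begin{equation}\label{eq:iteration}
u_{n+1}(t)\leq\int_{t_{0}}^{t}\kappa u_{n}\,ds\ \text{ for all $n,t$}\quad\Longrightarrow\quad u_{n}(t)\leq\frac{\sup u_{0}}{n!}\bigg(\int_{t_{0}}^{t}\kappa\,ds\bigg)^{n}\ \text{ for all $n,t$}.
\end{equation}

\begin{Lemma}\label{le:moment}
Let $Y$ be an It\^o process with drift $\B$ and diffusion $\Sigma$ such that $E[|Y_{t_{0}}|^{p}]<\infty$, and set $Q:=p|Y|^{p-2}(Y'\B+c_{p}|\Sigma|^{2})$.
\begin{enumerate}[(i)]
\item Suppose that $Q\leq\gamma|Y|^{p}+Z$ for a locally integrable function $\gamma$ and a measurable process $Z\geq 0$. Then every stopping time $\tau$ with values in $[t_{0},t]$ satisfies
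\begin{equation*}
E\Big[e^{-\int_{t_{0}}^{\tau}\gamma(u)\,du}|Y_{\tau}|^{p}\Big]\leq E\big[|Y_{t_{0}}|^{p}\big]+\int_{t_{0}}^{t}e^{-\int_{t_{0}}^{s}\gamma(u)\,du}E[Z_{s}]\,ds.
\end{equation*}
\item Let $(a_{1},a_{2},\hat{a}_{1},\hat{a}_{2})$ be a quadruple of functions with the sign and integrability properties in~\eqref{con:2}, and form $\gamma_{p}$, $\delta$ and $\kappa_{T}$ from it by~\eqref{eq:coefficients}. Suppose that
\begin{equation*}
Y'\B\leq|Y|\big(a_{1}|Y|+a_{2}V\big)\quad\text{and}\quad|\Sigma|\leq\hat{a}_{1}|Y|+\hat{a}_{2}V
\end{equation*}
for a measurable process $V\geq 0$. Then for $t_{0}\leq t\leq T$,
\begin{equation}\label{eq:comparison}
\|Y\|_{t}^{p}\leq e^{\int_{t_{0}}^{T}\gamma_{p}^{+}(u)\,du}E\big[|Y_{t_{0}}|^{p}\big]+\int_{t_{0}}^{t}\kappa_{T}(s)E\big[V_{s}^{p}\big]\,ds.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The function $x\mapsto|x|^{p}$ is of class $C^{2}$, and the eigenvalues of its Hessian are at most $p(p-1)|x|^{p-2}$. So the drift of $|Y|^{p}$ in It\^o's formula is at most $Q$. With $G(s):=\exp(-\int_{t_{0}}^{s}\gamma(u)\,du)$, the product rule gives
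\begin{equation*}
G|Y|^{p}\leq|Y_{t_{0}}|^{p}+\int_{t_{0}}^{\cdot}G(s)Z_{s}\,ds+M
\end{equation*}
for a continuous local martingale $M$ with $M_{t_{0}}=0$. Evaluate this at $\tau\wedge\tau_{n}$, where $(\tau_{n})$ localises $M$, take expectations and apply Fatou's lemma.

(ii) Expanding the square, we obtain
\begin{equation*}
Q\leq(a_{1}+c_{p}\hat{a}_{1}^{2})\,p|Y|^{p}+(a_{2}+2c_{p}\hat{a}_{1}\hat{a}_{2})\,p|Y|^{p-1}V+c_{p}\hat{a}_{2}^{2}\,p|Y|^{p-2}V^{2}.
\end{equation*}
By~\eqref{eq:Young} the right side is at most $\gamma_{p}|Y|^{p}+\delta V^{p}$. Now apply (i) with $\gamma=\gamma_{p}^{+}$ and $Z=\delta V^{p}$, and note that $G(\tau)\geq G(T)$.
\end{proof}

\subsection{An ordinary differential equation with continuous forcing}\label{se:4.2}

\begin{Lemma}\label{le:ODE}
Let $h\colon[t_{0},\infty)\times\R^{m}\to\R^{m}$ be Borel measurable, bounded on bounded sets and continuous in the second variable. Assume that
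\begin{equation*}
(x-\tilde{x})'\big(h(s,x)-h(s,\tilde{x})\big)\leq\eta(s)|x-\tilde{x}|^{2}\quad\text{for all $s$, $x$ and $\tilde{x}$},
\end{equation*}
where $\eta\geq 0$ is locally integrable. Then for every continuous $(\mathscr{E}_{t})$-adapted process $N$ there is a continuous $(\mathscr{E}_{t})$-adapted process $X$ with $X=N+\int_{t_{0}}^{\cdot}h(s,X_{s})\,ds$.
\end{Lemma}

\begin{proof}
Put $F(s,y):=h(s,N_{s}+y)$. For $n\in\N$ let $y_{n}:=0$ on $(-\infty,t_{0}]$ and
\begin{equation*}
y_{n}(t):=\int_{t_{0}}^{t}F(s,z_{n}(s))\,ds\quad\text{for $t>t_{0}$},\quad\text{where } z_{n}(s):=y_{n}(s-1/n).
\end{equation*}
Read successively on intervals of length $1/n$, this formula defines a continuous $(\mathscr{E}_{t})$-adapted process. We fix $\omega\in\Omega$ and $T>t_{0}$ and show that $(y_{n})$ converges uniformly on $[t_{0},T]$.

With $\chi:=\eta+|F(\cdot,0)|$ we have $y'F(s,y)\leq\chi(s)(1+|y|^{2})$. Define $R>0$ by $R^{2}=2\exp(2\int_{t_{0}}^{T}\chi\,ds)$, let $K$ bound $|F(s,y)|$ for $s\leq T$ and $|y|\leq R$, and take $n\geq 2K^{2}(T-t_{0})$. Until $|y_{n}|$ first reaches $R$, we have $|\dot{y}_{n}|\leq K$ and $|y_{n}-z_{n}|\leq K/n$, and therefore
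\begin{equation*}
y_{n}'\dot{y}_{n}\leq\chi\,(1+|z_{n}|^{2})+K^{2}/n\quad\text{a.e.}
\end{equation*}
Up to that time, $\phi(t):=1+\max_{s\leq t}|y_{n}(s)|^{2}$ satisfies $\phi(t)\leq 2+2\int_{t_{0}}^{t}\chi\phi\,ds$, and Gronwall's inequality gives $1+|y_{n}|^{2}\leq R^{2}$. Hence $|y_{n}|$ does not reach $R$ on $[t_{0},T]$.

For $j\geq n$, the difference $D:=y_{n}-y_{j}$ lies within $\varepsilon:=2K/n$ of $z_{n}-z_{j}$, and $|\dot{D}|\leq 2K$. Thus
\begin{equation*}
D'\dot{D}\leq\eta|z_{n}-z_{j}|^{2}+2K\varepsilon\leq 2\eta|D|^{2}+2\eta\varepsilon^{2}+2K\varepsilon\quad\text{a.e.\ on $[t_{0},T]$}.
\end{equation*}
By Gronwall's inequality, $\sup_{[t_{0},T]}|D|^{2}=O(1/n)$ uniformly in $j\geq n$. So for every $\omega$ the sequences $(y_{n})$ and $(z_{n})$ converge locally uniformly to the same limit $y$, which is continuous and adapted. Dominated convergence gives $y=\int_{t_{0}}^{\cdot}F(s,y(s))\,ds$, and we set $X:=N+y$.
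\end{proof}

%-------------------------------------------------------------------
\section{Proof of the main result}\label{se:5}

We set $b$, $\sigma$ and the functions in~\eqref{con:2} and~\eqref{con:3} equal to zero on a Borel null set containing the exceptional times. This changes no integral, and the conditions then hold at all times. Below, $T\geq t_{0}$ is arbitrary.

\subsection{Uniqueness and existence}\label{se:5.1}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
\emph{Uniqueness.} Let $Y:=X-\tilde{X}$ for two solutions with the same initial value, put $\theta:=\vartheta(P_{X},P_{\tilde{X}})$ and assume that $\eta_{2}\theta+\hat{\eta}_{2}^{2}\theta^{2}$ is locally integrable. By~\eqref{con:2}, estimate~\eqref{eq:comparison} applies with the quadruple $(\eta_{1},\eta_{2}\theta,\hat{\eta}_{1},\hat{\eta}_{2}\theta)$ and $V=1$, and shows that $\|Y\|_{T}<\infty$. It also applies with $(\eta_{1},\eta_{2},\hat{\eta}_{1},\hat{\eta}_{2})$ and $V=\theta$. Since $\theta(s)\leq c\|Y\|_{s}$ by~\eqref{eq:domination}, this gives
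\begin{equation*}
\|Y\|_{t}^{p}\leq c^{p}\int_{t_{0}}^{t}\kappa_{T}(s)\|Y\|_{s}^{p}\,ds\quad\text{for $t\in[t_{0},T]$}.
\end{equation*}
So $\|Y\|_{T}=0$ by~\eqref{eq:iteration}, and $X$ and $\tilde{X}$ are indistinguishable. If both solutions have locally bounded $p$-th moments, then $\theta$ is locally bounded and the integrability assumption holds automatically.

\emph{Existence.} Let $\mathscr{S}$ be the space of continuous $(\mathscr{E}_{t})$-adapted processes $U$ in $\R^{m}$ with $\|U\|_{t}<\infty$ for all $t$. For $U\in\mathscr{S}$ we have $P_{U}\in B_{b,loc}(\mathscr{P})$. By~\eqref{con:1} and~\eqref{con:2}, Lemma~\ref{le:ODE} applies to
\begin{equation*}
h(s,x):=b(s,x,P_{U_{s}}),\quad\eta:=\eta_{1}^{+}\quad\text{and}\quad N:=\xi+\int_{t_{0}}^{\cdot}\sigma(s,U_{s},P_{U_{s}})\,dW_{s}.
\end{equation*}
It yields a continuous $(\mathscr{E}_{t})$-adapted solution to~\eqref{eq:step}, which we call $\Gamma U$.

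For $U,\tilde{U}\in\mathscr{S}$, apply~\eqref{eq:comparison} to $\Gamma U-\Gamma\tilde{U}$ with the quadruple $(\eta_{1},\eta_{2},0,\hat{\eta}_{1}+\hat{\eta}_{2})$ and $V_{s}=|U_{s}-\tilde{U}_{s}|+c\|U-\tilde{U}\|_{s}$. As $E[V_{s}^{p}]\leq(1+c)^{p}\|U-\tilde{U}\|_{s}^{p}$, there is an integrable function $\kappa\geq 0$ on $[t_{0},T]$, independent of $U$ and $\tilde{U}$, such that
\begin{equation}\label{eq:contraction}
\|\Gamma U-\Gamma\tilde{U}\|_{t}^{p}\leq\int_{t_{0}}^{t}\kappa(s)\|U-\tilde{U}\|_{s}^{p}\,ds\quad\text{for $t\in[t_{0},T]$}.
\end{equation}
Applied to $\Gamma 0$ with the quadruple $(\eta_{1},|b(\cdot,0,\delta_{0})|,0,|\sigma(\cdot,0,\delta_{0})|)$ and $V=1$, estimate~\eqref{eq:comparison} gives $\Gamma 0\in\mathscr{S}$. Hence $\Gamma$ maps $\mathscr{S}$ into itself, by~\eqref{eq:contraction}.

Let $U^{0}:=0$ and $U^{n+1}:=\Gamma U^{n}$. From~\eqref{eq:contraction} and~\eqref{eq:iteration} we get
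\begin{equation*}
\|U^{n+1}-U^{n}\|_{T}^{p}\leq\frac{\|U^{1}\|_{T}^{p}}{n!}\bigg(\int_{t_{0}}^{T}\kappa(s)\,ds\bigg)^{n}.
\end{equation*}
By~\eqref{eq:maximal}, the events $\{\sup_{[t_{0},T]}|U^{n+1}-U^{n}|\geq 2^{-n}\}$ have summable probabilities. The Borel-Cantelli lemma shows that, almost surely, $(U^{n})$ converges locally uniformly to a continuous $(\mathscr{E}_{t})$-adapted process $X$. By Fatou's lemma,
\begin{equation*}
\|X-U^{n}\|_{T}\leq\sum_{i=n}^{\infty}\|U^{i+1}-U^{i}\|_{T}\longrightarrow 0\quad\text{as $n\to\infty$}.
\end{equation*}
Thus $X\in\mathscr{S}$, and~\eqref{eq:contraction} gives $\|\Gamma X-U^{n+1}\|_{T}\to 0$. So $\Gamma X$ and $X$ are indistinguishable, which means that $X^{\xi}:=X$ is a strong solution to~\eqref{eq:MV} starting at $\xi$.
\end{proof}

\subsection{The error and growth estimates}\label{se:5.2}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Let $\mu\in B_{b,loc}(\mathscr{P})$. The coefficients of~\eqref{eq:frozen} do not depend on the law of the solution and satisfy~\eqref{con:1} and~\eqref{con:2} with $\eta_{2}=\hat{\eta}_{2}=0$, so that $\Theta=0$. The claims about $X^{\xi,\mu}$ are therefore a special case of (i).

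Write $\Psi\mu:=P_{X^{\xi,\mu}}$. By uniqueness for~\eqref{eq:frozen}, the law map $\nu:=P_{X^{\xi}}$ satisfies $\Psi\nu=\nu$. For $\mu,\tilde{\mu}\in B_{b,loc}(\mathscr{P})$ we apply~\eqref{eq:comparison} to $X^{\xi,\mu}-X^{\xi,\tilde{\mu}}$ with $(\eta_{1},\eta_{2},\hat{\eta}_{1},\hat{\eta}_{2})$ and $V=\vartheta(\mu,\tilde{\mu})$. This gives
\begin{equation}\label{eq:laws}
\vartheta_{p}\big(\Psi\mu(t),\Psi\tilde{\mu}(t)\big)^{p}\leq\int_{t_{0}}^{t}\kappa_{T}(s)\,\vartheta\big(\mu(s),\tilde{\mu}(s)\big)^{p}\,ds\quad\text{for $t\in[t_{0},T]$}.
\end{equation}
In view of~\eqref{eq:domination}, we may use~\eqref{eq:iteration} with $\kappa=c^{p}\kappa_{T}$ for two sequences. The choice $u_{i}:=\vartheta_{p}(\mu_{i+1},\nu)^{p}$ shows that $\mu_{n}\to\nu$ uniformly on $[t_{0},T]$. If $\Delta(T)<\infty$, the choice $u_{0}:=c^{-p}\vartheta(\mu_{1},\mu_{0})^{p}$ and $u_{i}:=\vartheta_{p}(\mu_{i+1},\mu_{i})^{p}$ for $i\geq 1$ yields
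\begin{equation*}
\sup_{t\in[t_{0},T]}\vartheta_{p}\big(\mu_{i+1}(t),\mu_{i}(t)\big)^{p}\leq\Delta(T)^{p}\,\frac{c^{pi}}{i!}\bigg(\int_{t_{0}}^{T}\kappa_{T}(s)\,ds\bigg)^{i}\quad\text{for $i\geq 1$}.
\end{equation*}
Taking $p$-th roots and summing over $i\geq n$ proves~\eqref{eq:error}. If $\Delta(T)=\infty$, there is nothing to prove unless $\kappa_{T}=0$ a.e., and then the left side of~\eqref{eq:error} vanishes by~\eqref{eq:laws}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
The quantity $\vartheta_{p}(\mu(t),\delta_{0})^{p}=\int|x|^{p}\,\mu(t)(dx)$ is continuous and affine in $\mu$, so $M_{p}$ is closed and convex. It remains to show that $X:=X^{\xi,\mu}$ satisfies $E[|X|^{p}]\leq r$ whenever $\mu\in M_{p}\cap B_{b,loc}(\mathscr{P})$.

Put $v:=r^{1/p}$, so that $\vartheta(\mu,\delta_{0})\leq cv$. By~\eqref{con:3}, the process $Q$ that Lemma~\ref{le:moment} associates with $X$ satisfies
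\begin{equation*}
Q\leq\sum_{k=1}^{l}w_{k}\,p|X|^{p-1+\alpha_{k}}v^{\beta_{k}}+c_{p}\sum_{j,k=1}^{l}\hat{w}_{j}\hat{w}_{k}\,p|X|^{p-2+\alpha_{j}+\alpha_{k}}v^{\beta_{j}+\beta_{k}}.
\end{equation*}
We apply~\eqref{eq:Young} to each term. This is allowed because $w_{k}$ can be negative only if $(\alpha_{k},\beta_{k})=(1,0)$, in which case~\eqref{eq:Young} is an equality. The result is
\begin{equation*}
Q\leq(f-f_{1})|X|^{p}+f_{1}r+g,\quad\text{where}\quad f_{1}:=\sum_{k=1}^{l}\beta_{k}w_{k}+c_{p}\sum_{j,k=1}^{l}(\beta_{j}+\beta_{k})\hat{w}_{j}\hat{w}_{k}\geq 0.
\end{equation*}
Set $\gamma:=f-f_{1}$ and $Z:=f_{1}r+g\geq 0$. By~\eqref{eq:growth}, we have $r(t_{0})=E[|\xi|^{p}]$ and $\dot{r}=fr+g=\gamma r+Z$ a.e. Hence the right side in Lemma~\ref{le:moment}(i) equals $\exp(-\int_{t_{0}}^{t}\gamma(u)\,du)\,r(t)$, and the choice $\tau=t$ gives $E[|X_{t}|^{p}]\leq r(t)$.
\end{proof}

%-------------------------------------------------------------------
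\end{document}
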